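# A short proof of the maximal Brill–Noether loci theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel and Haburcak conjectured that, outside genus 7, 8 and 9, the maximal Brill–Noether loci in $\mathcal M_g$ are the expected ones. They proved this for $3\le g\le 19$ and $g=22,23$, and Auel, Haburcak and Knutsen later proved it in general. We give a short proof for all genera. It consists of one lemma on Lazarsfeld–Mukai bundles, one choice of nef class on a K3 surface, and one elementary inequality.

## 1. Introduction

We work over $\mathbb C$, with $g\ge 3$. Let $\rho(g,r,d)=g-(r+1)(g-d+r)$. For $r\ge1$ and $\rho(g,r,d)<0$, the *Brill–Noether locus* $\mathcal M^r_{g,d}\subset\mathcal M_g$ consists of the smooth curves carrying a $g^r_d$. By Serre duality we may always assume $d\le g-1$. The locus is *expected maximal* if, in addition,
$$\rho(g,r,d+1)\ge0\qquad\text{and}\qquad\rho(g,r-1,d-1)\ge0 .$$

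**Theorem A.**

1. *Let $\mathcal M^r_{g,d}$ be expected maximal, with $(g,r,d)\neq(7,2,6),(8,1,4),(9,2,7)$. Then some curve in $\mathcal M^r_{g,d}$ lies in no Brill–Noether locus $\mathcal M^{r'}_{g,d'}$ with $d'\le g-1$ and $(r',d')\ne(r,d)$.*
2. *There are strict containments $\mathcal M^2_{7,6}\subsetneq\mathcal M^1_{7,4}$, $\ \mathcal M^1_{8,4}\subsetneq\mathcal M^2_{8,7}$ and $\mathcal M^2_{9,7}\subsetneq\mathcal M^1_{9,5}$.*

*Consequently, the maximal Brill–Noether loci are exactly the expected maximal ones if and only if $g\ne7,8,9$.*

### Previous work

The last sentence of Theorem A is Conjecture 1 of Auel and Haburcak [AH]. Their main theorem proves it for $3\le g\le19$ and $g=22,23$. Following an idea of Farkas [F], they use curves on K3 surfaces of Picard rank two. Their proof needs a lifting theorem for $g^3_d$'s, obtained by a case analysis of the stability filtrations of rank four bundles. It also uses Lelli-Chiesa's lifting theorems, Brill–Noether theory for curves of fixed gonality, results on codimensions of Brill–Noether loci, and checks in each genus. Further cases were proved in [AHL, B, BH, T].

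The best known result is Theorem A itself, due to Auel, Haburcak and Knutsen [AHK]; see also the survey [V]. Working on the same surfaces, they introduce flexible decompositions of the polarization and a property called decomposition rigidity. Under that property they give a numerical criterion for the existence of a special $g^{r'}_{d'}$, in terms of linear series on the two components of a reducible hyperplane section. They then verify rigidity for the relevant lattices and analyse the numerical conditions.

### What is new

The proof is new; the statement is not. We keep the lattices of [AH, AHK], and the idea from [AHK] that the polarization $H$ should split in only one way, $H=L+M$. We simplify each of the three steps.

* **Bundles (§3).** We split a Lazarsfeld–Mukai bundle into simple sheaves $G$ and show that every one of them satisfies $\operatorname{rk}G\le\dim|c_1(G)|$. This holds on any K3 surface, whether or not there are fixed components. No rigidity hypothesis or analysis of residual $(-2)$-curves is needed.
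* **The surface (§4).** Instead of starting by making $H$ nef, we make the class orthogonal to $M-L$ nef. For the resulting degree, $L$ and $M$ have degree $1$ and $H$ has degree $2$. Uniqueness of the splitting then follows from the signs of two self-intersection numbers.
* **Numerics (§5).** All competing linear series are excluded at once by the inequality $(x-2)(y-2)\ge0$ for $x,y\ge2$.

Splitting the bundle by an endomorphism is Lazarsfeld's idea [L]. Iterated splittings, with the inequality (3) below for their factors, also appear in Shatova's harmonic filtrations [Sh]. What §3 adds is the rank bound for every factor. Haburcak's recent preprint [Ha] also concerns lifting linear series to K3 surfaces. I have not been able to consult its text and claim no priority over it.

No lifting theorem, including the auxiliary one in [AH], is used or reproved. We use no result from the papers above.

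### Standard facts

We use the following facts about projective K3 surfaces $S$.

**(K1)** Every even lattice of signature $(1,1)$ is isometric to $\operatorname{Pic}S$ for some $S$ [Mo, Cor. 2.9]. Any class of positive square can be carried to a nef class by a sign change and reflections in classes of square $-2$ [Hu, Ch. 8, §2].

**(K2)** An integral curve $\Gamma\subset S$ has $\Gamma^2\ge-2$ and $\dim|\Gamma|=\frac12\Gamma^2+1$. If $\Gamma^2\ge0$, then $|\Gamma|$ is base point free [SD, §§2–3].

**(K3)** Riemann–Roch gives $h^0(D)+h^0(-D)\ge\frac12D^2+2$ for every divisor $D$. For a coherent sheaf $G$, put $s(G)=\chi(G)-\operatorname{rk}G$. Then
$$\chi(G,G)=2\operatorname{rk}(G)\,s(G)-c_1(G)^2 .$$
If $G$ is *simple*, meaning $\operatorname{End}G=\mathbb C$, then $\chi(G,G)\le2$ by Serre duality [Hu, Ch. 9, §1].

## 2. Symmetric notation

For $p,q\ge1$, let $\mathcal M_g(p,q)$ be the locus of curves having a line bundle $A$ with
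$$h^0(A)\ge p+1,\qquad h^1(A)\ge q+1 .$$
This is $\mathcal M^r_{g,d}$ with $r=p$ and $d=g-1+p-q$. Indeed, in degree $d$ the two inequalities are equivalent by Riemann–Roch. One can reach degree $d$ by adding points, which preserves the first inequality, or by subtracting points, which preserves the second.

The locus $\mathcal M_g(p,q)$ is symmetric in $p$ and $q$, and it can only grow when $p$ or $q$ decreases. The convention $d\le g-1$ becomes $p\le q$. Put
$$e=-\rho(g,r,d)=(p+1)(q+1)-g,$$
and order pairs of integers componentwise. Expected maximality says that $(p,q)$ is minimal among the pairs of nonnegative integers with $(p+1)(q+1)>g$. For $p\le q$ this means
$$1\le e\le p+1. \tag{1}$$

Every Brill–Noether locus lies in an expected maximal one. Indeed, if $\mathcal M_g(p,q)$ is nonempty, then $p+1\le g$ and $q+1\le g$. A minimal pair below $(p,q)$ therefore has both entries positive, and it defines an expected maximal locus.

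We will deduce Theorem A from the following statement.

**Theorem B.** *Let $g\ge3$, $1\le p\le q$ and $e=(p+1)(q+1)-g\ge1$. Assume that either*

* *(i) $p\ge2$ and $2e<pq$, or*
* *(ii) $p=1$, $e\le2$ and $g\ne8$.*

*Then there is a curve $C\in\mathcal M_g(p,q)$ on which every line bundle $A$ with $h^0(A)h^1(A)>g$ satisfies*
$$(h^0(A),h^1(A))\le(p+1,q+1)\quad\text{or}\quad(h^0(A),h^1(A))\le(q+1,p+1).$$

## 3. Splitting a linear series

**Lemma 1.** *Let $C$ be a smooth connected curve on a projective K3 surface $S$. Let $A$ be a line bundle on $C$ with $h^0(A),h^1(A)\ge1$. Then there are a decomposition $[C]=D_1+\dots+D_m$ in $\operatorname{Pic}S$ and positive integers $a_i,b_i$ such that*
$$a_ib_i\le\dim|D_i|,\qquad h^0(A)=\sum a_i,\qquad h^1(A)\le\sum b_i .$$

*Proof.* Removing base points preserves $h^0(A)$ and increases $h^1(A)$, so we may assume that $A$ is globally generated. The kernel of the evaluation map $H^0(A)\otimes\mathcal O_S\to A$ is locally free and has no nonzero sections. Its dual is the Lazarsfeld–Mukai bundle $E$. Thus $H^0(E^\vee)=0$, and there is an exact sequence
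$$0\to H^0(A)^\vee\otimes\mathcal O_S\to E\to\omega_C\otimes A^{-1}\to0 .$$
It gives
$$\operatorname{rk}E=h^0(A),\qquad c_1(E)=[C],\qquad s(E)=h^1(A).$$
The bundle $\omega_C\otimes A^{-1}$ has a nonzero section, which lifts to $E$ because $H^1(\mathcal O_S)=0$. Hence $E$ is globally generated outside a finite set.

Call a nonzero torsion-free sheaf $G$ a *piece* if there is a generically surjective map $E\to G$.

*Step 1: every piece has a filtration whose factors are simple pieces.*

Suppose a piece $G$ has a nonscalar endomorphism $\varphi$. After subtracting a scalar, we may assume that $\det\varphi$ vanishes at some point where $G$ is locally free. The function $\det\varphi$ is regular outside a finite set, hence constant, hence zero. Since $\varphi\ne0$ and $G$ is torsion-free, $0<\operatorname{rk}\varphi<\operatorname{rk}G$.

Let $G'\subset G$ be the saturation of the image of $\varphi$. The maps
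$$E\to G\xrightarrow{\ \varphi\ }G',\qquad E\to G\to G/G'$$
show that $G'$ and $G/G'$ are pieces. Both have smaller rank than $G$, so induction applies.

*Step 2: every piece $G$ satisfies*
$$\operatorname{rk}G\le\dim|c_1(G)|. \tag{2}$$

Let $k=\operatorname{rk}G$, and let $I\subset G$ be the image of a generically surjective map $E\to G$. On the complement $U$ of a finite set, $I$ and $G$ are locally free of rank $k$, and $I$ is globally generated.

The $k\times(k+1)$ matrices of rank less than $k$ have codimension two. So $k+1$ general sections generate $I$ once finitely many more points are removed from $U$. The kernel of $\mathcal O_U^{k+1}\to I|_U$ is $(\det I|_U)^{-1}$, and dualizing gives
$$0\to (I|_U)^\vee\to\mathcal O_U^{k+1}\to\det I|_U\to0 .$$
Now $H^0(U,I^\vee)\subset H^0(U,E^\vee)=H^0(S,E^\vee)=0$. Hence $\det I|_U$ has $k+1$ linearly independent sections. These give independent sections of $\det G|_U$, which extend to the line bundle $\det G$ on $S$. This proves (2).

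*Step 3: conclusion.*

Apply Step 1 to $E$, and let $G_1,\dots,G_m$ be the factors. Put $a_i=\operatorname{rk}G_i$, $D_i=c_1(G_i)$ and $s_i=s(G_i)$. By additivity, these sum to $h^0(A)$, $[C]$ and $h^1(A)$ respectively. By (2), $D_i$ is effective and nonzero. Since $G_i$ is simple, (K3) gives
$$a_is_i\le\tfrac12D_i^2+1\le\dim|D_i|. \tag{3}$$
Take $b_i=\max(s_i,1)$. Then $a_ib_i\le\dim|D_i|$ by (2) and (3). ∎

## 4. The surface

Say that a divisor class $D$ *moves* if $\dim|D|\ge1$.

**Lemma 2.** *Under the hypotheses of Theorem B, there is a projective K3 surface with base point free classes $L$ and $M$ such that:*

* *(a) $\dim|L|=p$, $\dim|M|=q$, and $H=L+M$ has $H^2=2g-2$;*
* *(b) up to order, $H=L+M$ is the only way to write $H$ as a sum of two or more classes that move.*

*Proof.* Let $\Lambda=\mathbb ZL\oplus\mathbb ZM$ be the even lattice with
$$L^2=2p-2,\qquad M^2=2q-2,\qquad L\cdot M=pq+2-e .$$
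Then $H^2=2g-2$. Put $R=M-L$, so that $M=L+R$ and $H=2L+R$.

*Step 1: two signs.* Expanding gives
$$R^2=(2e-pq)-(p-2)(q-2)-4,$$
$$\tfrac12(L-R)^2=(2e-pq)-(p-1)(q-4)-5 .$$
Both numbers are negative:

* In case (i), $R^2<-4$. For the second number, use $(p-1)(q-4)\ge(p-1)(p-4)\ge-2$.
* In case (ii), the two numbers are $2e-6$ and $2e-q-5$, and $e\le2$.

If $R^2=-2$, we are in case (ii) with $e=2$, so $2q=g\ge3$. Hence
$$R^2=-2\ \Longrightarrow\ p<q. \tag{4}$$
The function $j\mapsto(L+jR)^2$ is concave, nonnegative at $0$ and negative at $-1$. So for integers $j$,
$$(L+jR)^2\ge0\ \Longrightarrow\ j\ge0. \tag{5}$$

*Step 2: a nef class.* Since $H^2>0>R^2$, the lattice $\Lambda$ has signature $(1,1)$. A generator $N$ of $R^\perp$ therefore has $N^2>0$ and $N\cdot L\ne0$. Choose its sign so that $N\cdot L>0$. By (K1), we can identify $\Lambda$ with the Picard lattice of a K3 surface $S$ in such a way that $N$ is nef. Then the degree
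$$\ell(D)=\frac{N\cdot D}{N\cdot L},\qquad\text{that is,}\qquad\ell(uL+vR)=u,$$
is a nonnegative integer on every effective class.

An integral curve with $\ell=0$ has class a multiple of $R$. By (K2), such a curve can exist only if $R^2=-2$, and its class is then $\pm R$. There is at most one, because its square is negative and $R$, $-R$ are not both effective. If it exists, we may assume that its class is $R$: otherwise, compose our identification with the reflection in $R$, which fixes $N$. Every other integral curve has $\ell\ge1$.

*Step 3: moving classes.* We claim:

> $(*)$ If $D$ moves, then $\ell(D)\ge1$. If moreover $D=L+kR$, then the moving part of $|D|$ contains an integral curve of class $L+jR$ with $0\le j\le k$.

Choose a member $\Gamma\neq0$ of the moving part that does not contain the curve of class $R$, if there is one. Every component of $\Gamma$ has $\ell\ge1$, so $\ell(D)\ge1$. If $\ell(D)=1$, then $\Gamma$ is integral, and the fixed part of $|D|$ is a nonnegative multiple of $R$. Thus $[\Gamma]=L+jR$ with $j\le k$. Since $|\Gamma|$ has no fixed component, $\Gamma^2\ge0$, and (5) gives $j\ge0$. This proves $(*)$.

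*Proof of (a).* The classes $-L$ and $-M$ have $\ell<0$, so they are not effective. By (K3), $\dim|L|\ge p$ and $\dim|M|\ge q$. By $(*)$, $|L|$ contains an integral curve. By (K2), it is base point free of dimension $p$.

By $(*)$, the moving part of $|M|$ is $|L|$ or $|M|$. In the first case $R$ is effective, so $R^2=-2$, while $q\le\dim|M|=p$. This contradicts (4). So $|M|$ contains an integral curve, and it is base point free of dimension $q$.

*Proof of (b).* Since $\ell(H)=2$, claim $(*)$ shows that there are exactly two summands, $L+k_1R$ and $L+k_2R$, with $k_1,k_2\ge0$. As $k_1+k_2=1$, they are $L$ and $M$. ∎

## 5. Proof of Theorem B

Take the surface of Lemma 2. The system $|H|$ is base point free and $H^2=2g-2>0$. By Bertini's theorem it contains a smooth connected curve $C$, of genus $g$. By (K2), $\dim|H|=g$.

Neither $L-H=-M$ nor $M-H=-L$ is effective, so the sections of $L$ and of $M$ restrict injectively to $C$. Since $\omega_C=(L+M)|_C$, we get
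$$h^0(L|_C)\ge p+1,\qquad h^1(L|_C)=h^0(M|_C)\ge q+1 .$$
Thus $C\in\mathcal M_g(p,q)$.

Now let $A$ be a line bundle on $C$ with $h^0(A)h^1(A)>g$, and apply Lemma 1. If $m=1$, then $h^0(A)h^1(A)\le\dim|H|=g$, which is false. So $m\ge2$. All the $D_i$ move, so Lemma 2 gives $m=2$ and, after reordering, $D_1=L$ and $D_2=M$. We therefore have positive integers with
$$a_1b_1\le p,\qquad a_2b_2\le q,\qquad h^0(A)=a_1+a_2,\qquad h^1(A)\le b_1+b_2 .$$

Put $x=a_2b_1$ and $y=a_1b_2$, so that $xy\le pq$.

If $x=1$, then $h^0(A)=a_1+1\le p+1$ and $h^1(A)\le1+b_2\le q+1$, as required.

If $y=1$, then likewise $h^0(A)\le q+1$ and $h^1(A)\le p+1$.

Otherwise $x,y\ge2$. Then $pq\ge4$, and $(x-2)(y-2)\ge0$ gives $x+y\le\frac12pq+2$. Hence
$$g+1\le(a_1+a_2)(b_1+b_2)=a_1b_1+a_2b_2+x+y\le p+q+\tfrac12pq+2 .$$
Since $g+1=pq+p+q+2-e$, we obtain
$$4\le pq\le2e .$$
This contradicts (i). In case (ii) it forces $q=4$ and $e=2$, that is, $g=8$, which is excluded. ∎

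## 6. Proof of Theorem A

### Part 1

Let $\mathcal M_g(p,q)$ be expected maximal with $p\le q$, so that $e\le p+1$ by (1).

* If $p\ge3$, then $2e\le2p+2<3p\le pq$, so (i) holds.
* If $p=2$, then (i) holds unless $2\le q\le e\le3$. These cases are $(g,r,d)=(6,2,5)$, $(7,2,6)$ and $(9,2,7)$.
* If $p=1$, then (ii) holds unless $(g,r,d)=(8,1,4)$.

Outside these four cases, let $C$ be the curve given by Theorem B. Suppose that $C\in\mathcal M_g(p',q')$, with $p'\le q'$ and $(p'+1)(q'+1)>g$. Then $(p',q')\le(p,q)$ or $(p',q')\le(q,p)$. The second alternative implies the first, since it gives $p'\le q'\le p\le q$. By minimality of $(p,q)$, we conclude that $(p',q')=(p,q)$.

Of the four cases, only $(6,2,5)$ belongs to Part 1. Here take a smooth plane quintic $C$. Every pair $(p',q')\neq(2,2)$ with $1\le p'\le q'$ and $(p'+1)(q'+1)>6$ has $q'\ge3$. So it suffices to show that $C\notin\mathcal M_6(1,3)=\mathcal M^1_{6,3}$. We have $\omega_C=\mathcal O_C(2)$, and every length three subscheme of $\mathbb P^2$ imposes independent conditions on conics. By Riemann–Roch, $C$ has no $g^1_3$.

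### Part 2

These containments are known. Those in genus 7 and 9 were pointed out by H. Larson (see [AH, §6.2]), and the one in genus 8 is due to Mukai [Mu, Lemma 3.8]. We include proofs for completeness.

If a curve has a $g^2_d$ but no $g^1_{d-2}$, then the $g^2_d$ separates points and tangent vectors. The curve is then a smooth plane curve, of genus $\binom{d-1}{2}$. For $d=6$ and $d=7$ this genus is $10$ and $15$. Hence $\mathcal M^2_{7,6}\subset\mathcal M^1_{7,4}$ and $\mathcal M^2_{9,7}\subset\mathcal M^1_{9,5}$.

In genus 8 we use the classical count of trisecant lines. Suppose $C$ has a $g^1_4$ but no $g^2_7$. The Serre dual of the $g^1_4$ is a line bundle $B$ of degree $10$ with a five-dimensional space of sections $W$. For every effective divisor $D$ of degree $3$, the map $W\to H^0(B|_D)$ is surjective, since otherwise $B(-D)$ would give a $g^2_7$.

So on the symmetric product $C_3$, the evaluation map $W\otimes\mathcal O\to B^{[3]}$ to the tautological bundle is surjective. Its kernel $K$ is a vector bundle of rank two. Let $\eta$ be the class of the divisors containing a fixed point, and let $\theta$ be the pullback of the theta class. The standard formulas [ACGH, Ch. VIII, §2] are
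$$c(B^{[3]})=(1-\eta)^{\,g+2-\deg B}\exp\!\Big(\frac{\theta}{1-\eta}\Big),\qquad\eta^{3-i}\theta^i=\frac{g!}{(g-i)!}.$$
Here $g+2-\deg B=0$, so $c(K)=\exp(-\theta/(1-\eta))$ and
$$c_3(K)=-\eta^2\theta+\eta\theta^2-\tfrac16\theta^3=-8+56-56\ne0 .$$
This is impossible for a bundle of rank two. Hence $\mathcal M^1_{8,4}\subset\mathcal M^2_{8,7}$.

In each of the three containments, the larger locus is expected maximal and is covered by Part 1. So the containments are strict.

### The final assertion

Every Brill–Noether locus lies in an expected maximal one, by §2. For $g\ne7,8,9$, Part 1 shows that no expected maximal locus lies in another, so these are exactly the maximal loci. For $g=7,8,9$, Part 2 exhibits an expected maximal locus that is not maximal. ∎

**Remark.** Theorem B also applies to many loci that are not maximal. For $r\ge2$ and $d\le g-1$, it shows that if
$$0<-\rho(g,r,d)<\tfrac12\,r\,(g-d+r-1),$$
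then all containments of $\mathcal M^r_{g,d}$ in Brill–Noether loci come from adding and subtracting points and from Serre duality. (Non-maximal loci are also studied in [AHK].) The strict inequality cannot be weakened: the three exceptions in Theorem A all satisfy $2e=pq$.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves, Vol. I*, Springer, 1985.

[AH] A. Auel, R. Haburcak, *Maximal Brill–Noether loci via K3 surfaces*, arXiv:2206.04610.

[AHK] A. Auel, R. Haburcak, A. L. Knutsen, *Distinguishing Brill–Noether loci*, arXiv:2406.19993.

[AHL] A. Auel, R. Haburcak, H. Larson, *Maximal Brill–Noether loci via the gonality stratification*, arXiv:2310.09954.

[B] A. Bud, *Brill–Noether loci and strata of differentials*, arXiv:2402.11599.

[BH] A. Bud, R. Haburcak, *Maximal Brill–Noether loci via degenerations and double covers*, arXiv:2404.15066.

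[F] G. Farkas, *Brill–Noether loci and the gonality stratification of $\mathcal M_g$*, J. Reine Angew. Math. 539 (2001), 185–200.

[Ha] R. Haburcak, *Harmonically lifting linear series from curves to K3 surfaces*, arXiv:2610.40074.

[Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[L] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986), 299–307.

[Mo] D. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984), 105–121.

[Mu] S. Mukai, *Curves and Grassmannians*, in Algebraic Geometry and Related Topics (Inchon, 1992), International Press, 1993, 19–40.

[SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974), 602–639.

[Sh] I. Shatova, *Brill–Noether generality of curves and K3 surfaces*, arXiv:2601.14709.

[T] M. Teixidor i Bigas, *Brill–Noether loci*, arXiv:2308.10581.

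[V] I. Vogt, *Recent advances in Brill–Noether theory and the geometry of Brill–Noether curves*, arXiv:2602.03660.
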